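\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb Z} \def\PP{\mathbb P}
\def\Div{{\rm Div}} \def\nf{{\rm nf}} \def\Fix{{\rm Fix}}

\title{Stability of normal forms in Garside groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20F36, 20F10, 60B15}

\begin{document}

\begin{abstract}
Let $G$ be a braid group on at least three strands or, more generally, an irreducible non-cyclic Artin group of spherical type, with its classical or its dual Garside structure. Let $\mu$ be any non-degenerate probability measure on $G$.
We prove that the greedy normal form of the $\mu$-random walk, written with the power of the Garside element on the right, converges almost surely to an infinite word. No moment or entropy condition is needed.
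We deduce that the normal forms of Garside, of Thurston and of Birman--Ko--Lee are stable, and so is Dehornoy's alternating normal form. This solves a problem of Malyutin and Vershik.
We also show that the limit words form the Poisson boundary when $\mu$ has finite entropy.
\end{abstract}

\maketitle

%%%%%%%%%%

\section{Introduction}\label{sec1}

Let $G$ be a group and let $\mathcal A$ be a finite set which generates $G$ as a monoid.
A \emph{normal form} on $G$ assigns to each element a word over $\mathcal A$ which represents it.
A probability measure $\mu$ on $G$ is \emph{non-degenerate} if its support generates $G$ as a semigroup.
The \emph{$\mu$-random walk} is the sequence $Z_k=g_1g_2\cdots g_k$, where the $g_i$ are independent and have law $\mu$.
A sequence of words \emph{converges} to an infinite word $\xi$ if, for each $i$, its $i$-th letter is eventually defined and equal to the $i$-th letter of $\xi$.
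A normal form is \emph{$\mu$-stable} if the normal forms of the elements $Z_k$ converge almost surely.
The model example is the reduced form in a non-abelian free group.

The Poisson boundary of the braid group $B_n$ was first described, under moment and entropy conditions, by Kaimanovich--Masur \cite{KaiMas} and Farb--Masur \cite{FarMas} in terms of measured foliations.
Malyutin and Vershik \cite{MalVer} looked for a description by infinite words, and they proved that the Markov--Ivanovsky normal form is stable for every non-degenerate measure.
In \cite[Section 0.4]{MalVer} they pose the \emph{stability problem} for the normal forms of Garside \cite{Garsi}, of Thurston \cite{Epste} and of Birman--Ko--Lee \cite{BiKoLe}, and for other known forms.
Some of these forms are unstable for trivial reasons, since they start with a power of the half twist or of its dual analogue.
For this reason the problem explicitly allows a simple transformation of the form.
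Ours consists in writing this power at the end of the word.

The three forms above come from Garside structures.
Let $M$ be a submonoid of a group $G$ with $M\cap M^{-1}=\{1\}$.
We write $g\le h$ if $g^{-1}h\in M$, and $g\le_R h$ if $hg^{-1}\in M$.
Following Dehornoy--Paris \cite{DehPar}, a triple $(G,M,\Delta)$ with $\Delta\in M$ is a \emph{Garside structure} if:
\begin{itemize}
\item[(a)]
for each $a\in M$, the number of terms in a factorization of $a$ into non-trivial elements of $M$ is bounded;
\item[(b)]
the left divisors and the right divisors of $\Delta$ in $M$ form the same finite set $\Div(\Delta)$, which generates the monoid $M$ and the group $G$;
\item[(c)]
the order $\le$ is a lattice order on $G$.
\end{itemize}
An Artin group of spherical type, that is, one whose Coxeter group is finite, carries two such structures.
The \emph{classical} one is due to Brieskorn--Saito \cite{BriSai} and Deligne \cite{Delig}.
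The \emph{dual} one is due to Bessis \cite{Bessi} and Brady--Watt \cite{BraWat}, and for $B_n$ it is the structure of Birman--Ko--Lee.

Several special cases of the problem have been studied.
Mairesse--Math\'eus \cite{MaiMat} gave a complete analysis of the simple random walk on $B_3$.
Gebhardt--Tawn \cite{GebTaw1} observed the stabilization experimentally for random positive words.
Jug\'e's thesis \cite{Juge} contains a proof, obtained with Mairesse, of the convergence of the greedy normal form along the simple random walk in an irreducible Artin group of spherical type, and we claim nothing new in that case.
Uniform measures on spheres, which are not given by random walks, are treated by Abbes--Gou\"ezel--Jug\'e--Mairesse \cite{AGJM}.
As far as we know, the problem has remained open for arbitrary non-degenerate measures, which is the setting of \cite{MalVer}.
The difficulty is that the steps may have arbitrarily heavy tails.
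One step may then be much longer than all the previous ones together, and it is not enough to control the effect of multiplying by a generator.

In the present paper we solve the problem in this generality.
We first introduce \emph{funnels}, which are sequences that are both left and right normal, start with a coatom and end with an atom.
We prove that every element of the group lies on one side or the other of a given funnel (see Theorem \ref{thm3_1}).
It follows that counting funnels defines a hyperbolic metric, in which the Gromov product of two elements is large only if their normal forms have a long common prefix (see Theorem \ref{thm3_2}).

We then combine this with a theorem of Gou\"ezel \cite{Gouez}.
If a Garside structure has enough funnels, then its greedy normal form is stable for every non-degenerate measure, and the stabilized prefix grows at least linearly outside an event of exponentially small probability (see Theorem \ref{thm4_1}).
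If the measure has finite entropy, then the limit words form the Poisson boundary (see Theorem \ref{thm4_2}).
The hypothesis holds for both structures on every irreducible Artin group of spherical type of rank at least $2$ (see Theorem \ref{thm5_1} and Corollary \ref{corl5_2}).
Finally, we obtain the stability of Garside's original normal form and of the normal forms defined by tails in parabolic submonoids, such as the alternating and the rotating normal forms (see Theorems \ref{thm6_1} and \ref{thm6_2}).

Words which are both left and right normal and contain an atom and a coatom were used by Caruso--Wiest \cite{CarWie} to prove that pseudo-Anosov braids are generic, and by Calvez--Wiest \cite{CalWie} to prove that the central quotients of the above Artin groups are acylindrically hyperbolic.
Funnels are a variant of these words.
What we need from them is an exact statement rather than a coarse one.
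Indeed, there are finitely supported random walks on $B_n$ which converge in the space of projective measured foliations and whose normal forms diverge (see Proposition \ref{prop5_5}).

%%%%%%%%%%

\section{Preliminaries}\label{sec2}

We fix a Garside structure $(G,M,\Delta)$.
The facts recalled in this section can be found in \cite{DehEtAl}.
We denote by $\wedge$ and $\vee$ the lattice operations of $\le$.
The order $\le_R$ is a lattice order as well, and its meet is denoted by $\wedge_R$.
We have $g\le h$ if and only if $h^{-1}\le_R g^{-1}$.
The automorphism $\Phi(g)=\Delta g\Delta^{-1}$ preserves $M$ and has finite order $e$.
Hence $\Delta^e$ is central, and $\le$ is invariant under right multiplication by $\Delta^{\pm1}$ as well as under all left multiplications.

The elements of $\Div(\Delta)$ are called \emph{simple}, and those different from $1$ and $\Delta$ are called \emph{proper}.
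For a simple element $s$ we set $\partial s=s^{-1}\Delta$, so that $\partial^2s=\Phi^{-1}(s)$.
An \emph{atom} is a minimal element of $M\setminus\{1\}$.
A \emph{coatom} is a simple element $s$ such that $\partial s$ is an atom.
An element $a\in M$ is \emph{unmovable} if $\Delta\not\le a$.

A pair $(s,t)$ of proper simple elements is \emph{left normal} if $st\wedge\Delta=s$, and \emph{right normal} if $st\wedge_R\Delta=t$.
The second condition means that $s\wedge_R\Delta t^{-1}=1$.
The map $u\mapsto\Delta u^{-1}$ is an order-reversing bijection from $(\Div(\Delta),\le)$ to $(\Div(\Delta),\le_R)$ which sends $\partial s$ to $s$.
So we have
\begin{equation}\label{eq2_1}
\begin{aligned}
(s,t)\text{ is left normal}&\iff\partial s\wedge t=1\,,\\
(s,t)\text{ is right normal}&\iff\partial s\vee t=\Delta\,.
\end{aligned}
\end{equation}
A sequence of proper simple elements is left (resp. right) normal if all its pairs of consecutive terms are.
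We view such sequences as words.

\begin{thm}[Dehornoy--Paris \cite{DehPar}]\label{thm2_1}
\begin{itemize}
\item[(1)]
Each $g\in G$ has a unique expression $g=s_1\cdots s_r\Delta^p$, where $p\in\Z$ and $(s_1,\dots,s_r)$ is left normal.
\item[(2)]
If $(s_1,\dots,s_r)$ is left normal, then $a=s_1\cdots s_r$ is unmovable, and $a\wedge\Delta^i=s_1\cdots s_i$ for $0\le i\le r$.
\item[(3)]
If $(s_1,\dots,s_r)$ is right normal, then $(s_1\cdots s_r)\wedge_R\Delta^i=s_{r-i+1}\cdots s_r$ for $0\le i\le r$.
\end{itemize}
\end{thm}

With the notation of (1), we set $\bar g=s_1\cdots s_r$ and $\nf(g)=(s_1,\dots,s_r)$, and we call $\nf(g)$ the \emph{greedy normal form} of $g$.
On $B_n$ this is Thurston's normal form for the classical structure and the Birman--Ko--Lee normal form for the dual structure, once the power of $\Delta$ has been moved to the right.

We will use the following geometric language, due to Bestvina \cite{Bestv}.
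Let $X$ be the set of cosets $[g]=g\langle\Delta\rangle$, with base point $o=[1]$.
We join $[g]$ to $[gs]$ by an edge for each proper simple element $s$.
A path $[ga],[g],[gb]$, where $a$ and $b$ are proper simple elements, is \emph{normal at $[g]$} if $a\wedge b=1$.
It is \emph{binormal at $[g]$} if, moreover, $a\vee b=\Delta$.
The oriented edge from $[g]$ to $[gs]$ is \emph{thin} if $s$ is an atom, and \emph{thick} if $s$ is a coatom.
Changing the representative $g$ applies a power of $\Phi$ to $a$, $b$ and $s$.
So these notions are well defined, and they are invariant under the left action of $G$.
Since $[g]=[gs\,\partial s]$, reversing an edge exchanges thin and thick.

A path is \emph{normal} if it is normal at all its interior vertices.
By \eqref{eq2_1}, the path $[g],[gs_1],\dots,[gs_1\cdots s_r]$ is normal if and only if $(s_1,\dots,s_r)$ is left normal.
By Theorem \ref{thm2_1} there is a unique normal path $\gamma(x,y)$ from $x=[g]$ to $y=[h]$, and it is given by $\nf(g^{-1}h)$.
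The definition is local and symmetric.
Therefore subpaths of normal paths are normal, and $\gamma(y,x)$ is the reverse of $\gamma(x,y)$.

%%%%%%%%%%

\section{Funnels}\label{sec3}

A \emph{funnel} of length $m\ge1$ is a sequence $(s_1,\dots,s_m)$ of proper simple elements which is both left normal and right normal, and such that $s_1$ is a coatom and $s_m$ is an atom.
We use the same name for the corresponding paths in $X$.
These are the paths which are binormal at each interior vertex, start with a thick edge and end with a thin edge.
In particular, the reverse of a funnel is a funnel.

We fix $m\ge1$.
For $x,y,z\in X$ we denote by $\gamma_x(y,z)$ the longest common initial segment of $\gamma(x,y)$ and $\gamma(x,z)$.
We denote by $N(x,y)$ (resp. $N_x(y,z)$) the number of subpaths of $\gamma(x,y)$ (resp. of $\gamma_x(y,z)$) which are funnels of length $m$.
These subpaths may overlap.
We set
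\[
\rho(x,x)=0\,,\qquad \rho(x,y)=N(x,y)+2m\quad\text{if }x\ne y\,,
\]
and $(y|z)_x=\frac12\big(\rho(x,y)+\rho(x,z)-\rho(y,z)\big)$.
Let $\Omega$ be the set of infinite left normal sequences which contain infinitely many occurrences of funnels of length $m$.
This section is devoted to the following two results.

\begin{thm}\label{thm3_1}
Let $x,y,z\in X$ and let $F$ be a funnel contained in $\gamma(x,y)$.
Then the first edge of $F$ lies in $\gamma_x(y,z)$, or the reverse of its last edge lies in $\gamma_y(x,z)$.
\end{thm}

\begin{thm}\label{thm3_2}
The function $\rho$ is a $G$-invariant Gromov hyperbolic metric on $X$, and
\[
N_x(y,z)-2m\le(y|z)_x\le N_x(y,z)+4m
\]
for all $x,y,z\in X$.
The Gromov boundary of $(X,\rho)$ can be identified with $\Omega$ in such a way that a sequence $[h_i]$ tends to $\xi\in\Omega$ if and only if $\nf(h_i)$ converges to $\xi$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm3_1}]
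After a translation we can assume that $F$ starts at $o$.
Let $(s_1,\dots,s_m)$ be its label and let $b=s_1\cdots s_m$.
Write $z=[c]$, where $c\in M$ is unmovable.

Suppose first that $b\le c\Delta^{m-1}$.
Then the element $f=b\Delta^{1-m}\vee1$ satisfies $f\le c$.
We have $f^{-1}=\Delta^{m-1}b^{-1}\wedge_R1$, hence, by Theorem \ref{thm2_1}\,(3),
\[
f^{-1}b=\Delta^{m-1}\wedge_Rb=s_2\cdots s_m\,.
\]
So $s_1=f\le c$.
Since $s_1$ is a coatom and $c$ is unmovable, we get $c\wedge\Delta=s_1$.
Thus $\gamma(o,z)$ starts with the first edge of $F$.
The concatenation of $\gamma(x,o)$ and $\gamma(o,z)$ is then normal at $o$, because $\gamma(x,y)$ is.
So it equals $\gamma(x,z)$, and the first alternative holds.

Suppose now that $b\not\le c\Delta^{m-1}$, and set $c'=b^{-1}c\Delta^m$.
The assumption says that $\Delta\not\le c'$.
On the other hand,
\[
b\,\partial s_m=s_1\cdots s_{m-1}\Delta\le\Delta^m\le c\Delta^m\,,
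\]
hence $\partial s_m\le c'$.
So $c'$ is an unmovable element of $M$, and $c'\wedge\Delta=\partial s_m$ because $\partial s_m$ is a coatom.
Since $z=[bc']$, the path $\gamma([b],z)$ starts with the edge from $[b]$ to $[b\,\partial s_m]=[s_1\cdots s_{m-1}]$.
This is the reverse of the last edge of $F$.
As before, the concatenation of $\gamma(y,[b])$ and $\gamma([b],z)$ is normal, and the second alternative holds.
\end{proof}

We need one more lemma for the proof of Theorem \ref{thm3_2}.

\begin{lem}\label{lem3_3}
For all $x,y,z\in X$ we have
\[
N_x(y,z)+N_y(x,z)\le N(x,y)\le N_x(y,z)+N_y(x,z)+2m\,.
\]
\end{lem}

\begin{proof}
Let $A=\gamma_x(y,z)$ and let $B$ be the reverse of $\gamma_y(x,z)$.
These are an initial and a terminal segment of $\gamma(x,y)$.
Suppose that they share an edge, from $p$ to $q$.
Then $\gamma(p,z)$ starts with this edge, hence it is longer than $\gamma(q,z)$.
But $\gamma(q,z)$ starts with the reverse edge, hence it is longer than $\gamma(p,z)$, which is absurd.
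So $A$ and $B$ have no common edge, and this gives the first inequality.

By Theorem \ref{thm3_1}, a funnel of $\gamma(x,y)$ has its first edge in $A$ or its last edge in $B$.
Fewer than $m$ subpaths of length $m$ have their first edge in $A$ without being contained in $A$, and the same holds for last edges and $B$.
This gives the second inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3_2}]
The function $\rho$ is $G$-invariant, and it is symmetric because the reverse of a funnel is a funnel.
If $x,y,z$ are pairwise distinct, then Lemma \ref{lem3_3} gives
\begin{align*}
\rho(x,z)&\le N_x(y,z)+N_z(x,y)+4m\\
&\le N(x,y)+N(y,z)+4m=\rho(x,y)+\rho(y,z)\,.
\end{align*}
So $\rho$ is a metric.
By the same lemma, $\rho(x,y)-N_x(y,z)-N_y(x,z)$ lies in $[0,4m]$ for all $x,y,z$.
Applying this to the three sides of a triangle gives the estimate for $(y|z)_x$.
By the definition of a common initial segment, $N_x(y,z)\ge\min\{N_x(y,w),N_x(w,z)\}$ for all $w\in X$.
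Hence
\[
(y|z)_x\ge\min\{(y|w)_x,(w|z)_x\}-6m\,,
\]
that is, $\rho$ is hyperbolic.

By the estimate, $([h_i]\,|\,[h_j])_o$ tends to infinity with $i$ and $j$ if and only if the number of funnels of length $m$ in the common prefix of $\nf(h_i)$ and $\nf(h_j)$ does.
This happens if and only if $\nf(h_i)$ converges to an element of $\Omega$.
For the same reason, two such sequences define the same boundary point if and only if they have the same limit in $\Omega$.
\end{proof}

%%%%%%%%%%

\section{Random walks}\label{sec4}

We say that the Garside structure is \emph{branching} if there are two distinct sequences $U$ and $V$ of the same length which contain a common funnel as a factor, and such that $UU$, $UV$, $VU$ and $VV$ are left normal.
In this section we assume that this is the case, and we take for $m$ the length of this funnel.

Let $\bar G=G/\langle\Delta^e\rangle$.
This group acts on $X$ with finite stabilizers.
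We say that a probability measure $\mu$ on $G$ is \emph{admissible} if the image in $\bar G$ of the semigroup generated by its support contains a subgroup of finite index.
Non-degenerate measures are admissible.
So are the measures whose support generates the monoid $M$, since $M$ maps onto $\bar G$, and the non-degenerate measures on a subgroup of finite index, such as the pure braid group.
Our aim is to prove the following.

\begin{thm}\label{thm4_1}
Let $\mu$ be admissible and let $(Z_k)$ be the $\mu$-random walk.
\begin{itemize}
\item[(1)]
Almost surely $\nf(Z_k)$ converges to a word $\xi\in\Omega$.
The law $\nu$ of $\xi$ gives measure zero to every point.
\item[(2)]
There are $C,\kappa>0$ with the following property.
For each $k$, with probability at least $1-C\exp(-\kappa k)$, all the words $\nf(Z_j)$ with $j\ge k$ start with the first $\lfloor\kappa k\rfloor$ letters of $\xi$.
\end{itemize}
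\end{thm}

\begin{thm}\label{thm4_2}
If $\mu$ is non-degenerate and has finite entropy, then $(\Omega,\nu)$ is the Poisson boundary of $(G,\mu)$.
\end{thm}

Let $\Gamma$ be a countable group acting by isometries on a Gromov hyperbolic space $(Y,d)$ with base point $o$.
Two loxodromic elements are \emph{independent} if they have no common fixed point in $\partial Y$.
A loxodromic element $u$ is \emph{WPD} if, for each $R$, there is $j$ such that only finitely many $h\in\Gamma$ satisfy $d(o,ho)\le R$ and $d(u^jo,hu^jo)\le R$.
We use the following two results.
The convergence statement in the first one goes back to Maher--Tiozzo \cite{MahTio}.

\begin{thm}[Gou\"ezel {\cite[Section 4]{Gouez}}]\label{thm4_3}
Let $\mu$ be a probability measure on $\Gamma$ whose support generates a semigroup containing two independent loxodromic elements.
Then $Z_ko$ converges almost surely to a point $Z_\infty\in\partial Y$.
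Moreover, there are $C,\kappa>0$ such that $\PP\big((Z_ko\,|\,Z_\infty)_o\le\kappa k\big)\le C\exp(-\kappa k)$ for all $k$.
\end{thm}

\begin{thm}[Chawla--Forghani--Frisch--Tiozzo \cite{CFFT}]\label{thm4_4}
Assume, in addition, that $Y$ is geodesic, that $\Gamma$ contains a WPD element, and that $\mu$ is non-degenerate and has finite entropy.
Then $\partial Y$, with the law of $Z_\infty$, is the Poisson boundary of $(\Gamma,\mu)$.
\end{thm}

\begin{rem}
Our space $(X,\rho)$ is not geodesic, but this is harmless.
It embeds isometrically and equivariantly in its injective hull, which is geodesic and hyperbolic by Lang \cite{Lang}.
The other hypotheses and the conclusions only involve the orbit of $o$ and its limit points.
\end{rem}

Let $u$ and $v$ be the products of the terms of $U$ and $V$, respectively.
The next two lemmas verify the hypotheses of these theorems.

\begin{lem}\label{lem4_5}
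The elements $u$ and $v$ are independent loxodromic isometries of $(X,\rho)$.
\end{lem}

\begin{proof}
We have $\nf(u^j)=U^j$, hence $\rho(o,u^jo)\ge j$, for all $j\ge1$.
So $u$ is loxodromic, and so is $v$.
Their attracting points are $U^\infty$ and $V^\infty$, which are distinct.

Let $\ell$ be the length of $U$ and $V$.
The repelling point of $u$ is the label of the normal ray from $o$ which passes through $[u^{-j}]$ after $j\ell$ edges for all $j$, and similarly for $v$.
Since $u$ and $v$ are distinct and unmovable, we have $[u^{-1}]\ne[v^{-1}]$.
So the repelling points are distinct.

Finally, since $UU$, $UV$, $VU$ and $VV$ are left normal, a repelling ray and an attracting ray always form a path which is normal at $o$.
In particular, their first edges are different.
\end{proof}

\begin{lem}\label{lem4_6}
The image of $u$ in $\bar G$ is WPD.
\end{lem}

\begin{proof}
Let $R>0$, let $j>2R+4m$, and set $y=u^jo$.
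Let $h\in\bar G$ satisfy $\rho(o,ho)\le R$ and $\rho(y,hy)\le R$.
By Lemma \ref{lem3_3} applied to $(o,y,ho)$, the common terminal segment of $\gamma(o,y)$ and $\gamma(ho,y)$ contains at least $j-R-2m$ funnels of length $m$.
By the same lemma applied to $(ho,y,hy)$, at most $R+2m$ of the funnels of length $m$ of $\gamma(ho,y)$ are not contained in $\gamma(ho,hy)$.
So $\gamma(o,y)$ and $h\gamma(o,y)$ have a common vertex.
As $\gamma(o,y)$ is finite and the stabilizers are finite, this leaves finitely many possibilities for $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4_1}]
Since $\mu$ is admissible, the semigroup generated by its support contains positive powers of $u$ and $v$ modulo $\langle\Delta^e\rangle$.
By Lemma \ref{lem4_5} we can apply Theorem \ref{thm4_3}.
So $[Z_k]$ converges almost surely to a boundary point, and by Theorem \ref{thm3_2} this means that $\nf(Z_k)$ converges to some $\xi\in\Omega$.

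We have $\nu=\sum_g\mu(g)\,g\nu$.
If some point had positive measure, then the points of maximal measure would form a finite non-empty set invariant under the support of $\mu$.
This set would be fixed pointwise by a power of $u$ and by a power of $v$, contrary to Lemma \ref{lem4_5}.
This proves (1).

By Theorem \ref{thm3_2}, the common prefix of $\nf(Z_j)$ and $\xi$ has length at least $([Z_j]\,|\,\xi)_o-4m$.
So (2) is obtained by summing the estimate of Theorem \ref{thm4_3} over $j\ge k$ and adjusting the constants.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4_2}]
The image $\bar\mu$ of $\mu$ in $\bar G$ is non-degenerate and has finite entropy.
By Theorem \ref{thm4_4} and Lemmas \ref{lem4_5} and \ref{lem4_6}, $(\Omega,\nu)$ is the Poisson boundary of $(\bar G,\bar\mu)$.
Bounded $\mu$-harmonic functions on $G$ are invariant under the center (see \cite{LyoSul}), hence $(G,\mu)$ and $(\bar G,\bar\mu)$ have the same Poisson boundary.
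\end{proof}

\begin{rem}
Theorem \ref{thm4_1} does not hold in all Garside groups.
For $G=\Z^2$, $M=\mathbb N^2$ and $\Delta=(1,1)$, the simple random walk returns to $\langle\Delta\rangle$ infinitely often.
We do not attempt here to classify the Garside structures whose greedy normal form is stable.
\end{rem}

%%%%%%%%%%

\section{Artin groups}\label{sec5}

Let $(W,S)$ be a finite irreducible Coxeter system of rank $r\ge2$, let $E$ be its reflection representation, and let $G$ be the associated Artin group.
Recall that the Coxeter graph of $(W,S)$ is a tree.
In this section we prove the following.

\begin{thm}\label{thm5_1}
The classical and the dual Garside structures of $G$ are branching.
\end{thm}

Together with Theorem \ref{thm4_1}, this gives:

\begin{corl}\label{corl5_2}
The greedy normal forms of both structures are $\mu$-stable for every admissible measure $\mu$.
In particular, for $n\ge3$, the normal forms of Thurston and of Birman--Ko--Lee, with the power of $\Delta$ on the right, are stable for every non-degenerate measure on $B_n$.
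\end{corl}

The proof of Theorem \ref{thm5_1} uses two lemmas.

\begin{lem}\label{lem5_3}
Let $U_0$ be a sequence of proper simple elements in a Garside structure, not all equal, such that $U_0U_0$ is left normal.
Assume that $U_0$ contains a funnel whose last term $a$ is such that $(a,a)$ is left normal.
Then the structure is branching.
\end{lem}

\begin{proof}
Let $U_1$ be obtained from $U_0$ by inserting $a$ just after the funnel.
All concatenations of copies of $U_0$ and $U_1$ are left normal.
Two commuting words are powers of a common word.
Since $U_0$ and $U_1$ have coprime lengths and $U_0$ is not a power of a letter, they do not commute.
So we can take $U=U_0U_1$ and $V=U_1U_0$.
\end{proof}

For $w\in W$ we denote by $L(w)$ and $R(w)$ its left and right descent sets.
We say that two non-empty proper subsets $I,J$ of $S$ are \emph{adjacent} if there is $w\in W$ with $L(w)=I$ and $R(w)=J$.
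This relation is symmetric.
The next lemma is close to the connectivity results of Gebhardt--Tawn \cite{GebTaw2} used in \cite{CalWie}.
We give a proof which does not use the classification of finite Coxeter groups.

\begin{lem}\label{lem5_4}
Any two non-empty proper subsets of $S$ are joined by a chain of adjacent subsets.
\end{lem}

\begin{proof}
We first show that two subsets of the same cardinality $p$ are adjacent.
For $K\subset S$, let $\pi_K$ be the permutation character of $W$ on $W/W_{S\setminus K}$.
By Solomon \cite{Solom}, $\chi_I=\sum_{K\subset I}(-1)^{|I\setminus K|}\pi_K$ is the character of a representation.
The scalar product $\langle\pi_K,\pi_{K'}\rangle$ counts double cosets, hence it is the number of $w\in W$ with $L(w)\subset K$ and $R(w)\subset K'$.
By inclusion--exclusion,
\[
\langle\chi_I,\chi_J\rangle=|\{w\in W\mid L(w)=I,\ R(w)=J\}|\,.
\]
By a theorem of Steinberg, $\Lambda^pE$ is irreducible (see \cite[Section 5.1]{GecPfe}).
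Its subspace of $W_{S\setminus K}$-invariants is the $p$-th exterior power of the subspace of $E$ fixed by $W_{S\setminus K}$, so it has dimension $\binom{|K|}{p}$.
It follows that $\Lambda^pE$ has multiplicity $1$ in $\chi_I$ whenever $|I|=p$.
So $\langle\chi_I,\chi_J\rangle\ge1$ if $|I|=|J|=p$.

Now let $1\le p\le r-2$.
Choose a connected subset $K$ of the Coxeter graph with $p+2$ vertices.
It contains a vertex $t$ with two neighbors $s,s'\in K$, which commute with each other.
We have $L(ss't)=\{s,s'\}$ and $R(ss't)=\{t\}$.
If $w_K$ is the longest element of $W_K$, then $w_Kss't$ has $p$ left descents and $p+1$ right descents.
So some subset of cardinality $p$ is adjacent to some subset of cardinality $p+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm5_1}]
We begin with the classical structure.
Its simple elements are identified with the elements of $W$, and its atoms with the elements of $S$.
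A pair $(w,w')$ is left normal if and only if $L(w')\subset R(w)$, and right normal if and only if $R(w)\subset L(w')$.
Let $a$ be an atom and let $t$ be a coatom.
We have $t\ne a$, because the longest element of $W$ has length at least $3$.
By Lemma \ref{lem5_4} there is a sequence of proper simple elements
\[
U_0=(t,w_1,\dots,w_p,a,w'_1,\dots,w'_q)
\]
in which the right descent set of each term equals the left descent set of the next one, the last term being followed by $t$.
Then $(t,w_1,\dots,w_p,a)$ is a funnel, and Lemma \ref{lem5_3} applies.

We turn to the dual structure, and we recall the following facts from \cite{Bessi,BraWat}.
Up to isomorphism this structure does not depend on the Coxeter element $c$ which defines it.
So we can take $c=c_+c_-$, where $S=S_+\sqcup S_-$ is the bipartition of the Coxeter graph and $c_\pm$ is the product of the elements of $S_\pm$.
The simple elements are identified with the elements of $W$ below $c$ in the absolute order, $\Delta$ with $c$, and the atoms with the reflections.
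The elements $c_\pm$ are simple, and $\partial c_+=c_-$.
The orders $\le$ and $\le_R$ coincide on simple elements.
A reflection divides a simple element $w$ if and only if its root is orthogonal to $\Fix(w)\subset E$.
We have $\Fix(c)=0$, and the fixed space of a coatom is a line.
In particular, the reflections which divide $c_\pm$ are the elements of $S_\pm$.

Let $\alpha_s$, $s\in S$, be the simple roots.
Since $W$ is irreducible, there is a root $\alpha$ all of whose coordinates in this basis are non-zero.
Let $a$ be the corresponding reflection and let $t=\Delta a^{-1}$, so that $\partial t=a$.
Since $a\notin S$, we have
\begin{equation}\label{eq5_1}
a\wedge c_+=a\wedge c_-=1\,.
\end{equation}
Let $x$ be a non-zero vector fixed by $\partial a=ac$.
Then $cx-x=ax-x$ is a non-zero multiple of $\alpha$.
For $s\in S_-$, the coordinate of $c_+c_-x-x$ on $\alpha_s$ is $-2\langle x,\alpha_s\rangle/\langle\alpha_s,\alpha_s\rangle$.
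So $\langle x,\alpha_s\rangle\ne0$, and $s$ does not divide $\partial a$.
The same argument with $c^{-1}=c_-c_+$ in place of $c$ shows that no element of $S_+$ divides $t$, because $\Fix(t)=\Fix(ca)=\Fix(ac^{-1})$.
Thus
\begin{equation}\label{eq5_2}
\partial a\wedge c_-=t\wedge c_+=1\,.
\end{equation}
The maps $w\mapsto\Delta w^{-1}$ and $w\mapsto\partial w$ are order-reversing bijections of $\Div(\Delta)$.
Applying them to the first and to the second of these meets, respectively, we get
\begin{equation}\label{eq5_3}
a\vee c_+=a\vee c_-=\Delta\,.
\end{equation}

By \eqref{eq2_1}, \eqref{eq5_1} and \eqref{eq5_3}, the sequence $(t,c_+,a)$ is a funnel.
Since $\partial c_-=\Phi^{-1}(c_+)$, the pairs $(a,c_-)$ and $(c_-,\Phi^{-1}(t))$ are left normal by \eqref{eq5_2}.
Set $T=(t,c_+,a,c_-)$ and
\[
U_0=T\,\Phi^{-1}(T)\cdots\Phi^{-(e-1)}(T)\,.
\]
Then $U_0U_0$ is left normal.
The pair $(a,a)$ is left normal, because a reflection is not repeated in a reduced factorization of $c$, so that $a\not\le\partial a$.
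As $a\ne c_+$, Lemma \ref{lem5_3} applies.
\end{proof}

By \cite{KaiMas}, a random walk on a mapping class group converges to a projective measured foliation as soon as its support generates a subgroup containing two independent pseudo-Anosov elements.
This weaker hypothesis does not suffice in Corollary \ref{corl5_2}.
Let $n\ge6$ be a multiple of $3$, endow $B_n$ with the classical structure, and set $\varepsilon=(\sigma_1\cdots\sigma_{n-1})^{n/3}$.
Then $\varepsilon^3=\Delta^2$.
The centralizer of $\varepsilon$ contains independent pseudo-Anosov braids, lifted from the quotient of the disc by the rotation of order $3$.

\begin{prop}\label{prop5_5}
Let $\mu$ be supported in the centralizer of $\varepsilon$, with $\mu(\varepsilon)>0$.
Then, almost surely, $\nf(Z_k)$ does not converge.
\end{prop}

\begin{proof}
Let $P_k=\{g\in G\mid g\le\bar Z_k\}$.
If $g\le\Delta^i$ with $i\ge0$, then whether $g$ lies in $P_k$ depends only on the first $i$ letters of $\nf(Z_k)$.
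So, if $\nf(Z_k)$ converges, then $P_k$ converges pointwise to a set $P$.
This set is closed downwards, contains $1$, and does not contain $\Delta$.

Almost surely $Z_{k+1}=Z_k\varepsilon=\varepsilon Z_k$ for infinitely many $k$.
For such a $k$ we have $\bar Z_{k+1}=\varepsilon\bar Z_k\Delta^{-j}$ with $j\in\{0,1,2\}$, because $\varepsilon\bar Z_k$ is a right divisor of $\Delta^2\bar Z_k$ in $M$.
Some $j$ occurs infinitely often, hence $P=\varepsilon P\Delta^{-j}$.
Iterating three times we obtain $P=P\Delta^{2-3j}$.
As $2-3j\ne0$, the set $P$ contains a positive power of $\Delta$, hence it contains $\Delta$, a contradiction.
\end{proof}

%%%%%%%%%%

\section{Other normal forms}\label{sec6}

In this section $(G,M,\Delta)$ is a branching Garside structure, $\mu$ is an admissible measure, and $\xi=(s_1,s_2,\dots)$ is the limit given by Theorem \ref{thm4_1}.

Suppose that all the expressions of an element of $M$ as a product of atoms have the same length, as happens for the structures of Section \ref{sec5}, and fix a total order on the atoms.
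The \emph{lexicographic normal form} of $g$ is the least word in the atoms which represents $\bar g$, followed by the appropriate power of $\Delta$.
On $B_n$ this is Garside's original normal form \cite{Garsi}, with the power of $\Delta$ on the right.

\begin{thm}\label{thm6_1}
The lexicographic normal form is $\mu$-stable.
\end{thm}

Let $\delta$ be a simple element whose left and right divisors form the same set $\Div(\delta)$, and let $H$ be the submonoid generated by this set.
Following Godelle \cite{Godel}, $H$ is called \emph{parabolic} if $H\cap\Div(\Delta)=\Div(\delta)$.
In this case $\delta H\delta^{-1}=H$, and $H$ is closed under $\vee$ and under taking factors in $M$.
So each $a\in M$ has a greatest left divisor in $H$, its \emph{$H$-tail} (see Dehornoy \cite{Dehor}).

Let $H_1,H_2,\dots$ be parabolic submonoids different from $M$, such that each atom belongs to infinitely many of them.
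For $a\in M$ we define $\tau_i(a)$ inductively to be the $H_i$-tail of $(\tau_1(a)\cdots\tau_{i-1}(a))^{-1}a$.
Then $a=\tau_1(a)\tau_2(a)\cdots$, and only finitely many terms are non-trivial.
Given any normal forms on the monoids $H_i$, we obtain a normal form on $G$ by concatenating the words of $\tau_1(\bar g),\tau_2(\bar g),\dots$ and the power of $\Delta$.
We call it a \emph{tail normal form}.
The alternating normal form of Dehornoy \cite{Dehor} and the rotating normal form of Fromentin \cite{Frome} are of this type, when they are applied to $\bar g$ and left and right are exchanged.

\begin{thm}\label{thm6_2}
Almost surely, for each $i$, the element $\tau_i(\bar Z_k)$ is eventually constant, and its limit is non-trivial for infinitely many $i$.
In particular, every tail normal form is $\mu$-stable.
\end{thm}

We set $\xi_j=s_1\cdots s_j$ and $P=\{c\in M\mid c\le\xi_j\text{ for some }j\}$.
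If $c\le\Delta^j$, then $c\le\bar Z_k$ is equivalent to $c\le\bar Z_k\wedge\Delta^j$.
So, for each $c\in M$,
\begin{equation}\label{eq6_1}
c\le\bar Z_k\iff c\in P\qquad\text{for all large }k\,.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm6_1}]
The length of $\bar Z_k$ tends to infinity.
The first $j$ letters of its least representative form the least word of length $j$ which represents a left divisor of $\bar Z_k$.
There are finitely many words of length $j$, hence this word is eventually constant by \eqref{eq6_1}.
\end{proof}

For Theorem \ref{thm6_2} we must show that the tails remain bounded.
This is done in the following two lemmas.

\begin{lem}\label{lem6_3}
Assume that $(s_{j-m+1},\dots,s_j)$ is a funnel.
If $c\in P$ and $c\not\le\Delta^{j-1}$, then $\xi_j\le c$.
\end{lem}

\begin{proof}
We first show that $s_j$ is the only atom $a$ such that $a\le_R\xi_j$.
We apply Theorem \ref{thm3_1} to $x=o$, $y=[\xi_j]$ and $z=[\xi_ja^{-1}]=[\xi_j\,\partial a]$.
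The path $\gamma(y,z)$ has a single edge.
So, in the second alternative of the theorem, we have $\partial a=\partial s_j$, hence $a=s_j$.
In the first alternative we have $\xi_{j-m}\le\xi_ja^{-1}$, since $\xi_ja^{-1}$ is unmovable.
Then $a\le_Rs_{j-m+1}\cdots s_j$, hence $a\le_Rs_j$ by Theorem \ref{thm2_1}\,(3), and again $a=s_j$.

It follows that every left divisor of $\xi_j$ other than $\xi_j$ divides $\xi_{j-1}$.
Now, $c\wedge\Delta^j$ divides $\xi_j$.
It does not divide $\Delta^{j-1}$, because $\nf(c)$ has at least $j$ letters.
So $c\wedge\Delta^j=\xi_j$.
\end{proof}

\begin{lem}\label{lem6_4}
Assume that the sequence $\xi\in\Omega$ is not eventually constant.
Let $H\ne M$ be a parabolic submonoid and let $c\in P$.
Then $D=\{d\in H\mid cd\in P\}$ is finite.
\end{lem}

\begin{proof}
Suppose that $D$ is infinite.
Each power of $\Delta$ has finitely many divisors, and $\xi$ contains funnels arbitrarily far.
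So, by Lemma \ref{lem6_3}, for each $j$ there is $d\in D$ such that $\xi_j\le cd$.
Choose $i$ with $c\le\xi_i$.
Then each $s_j$ with $j>i$ is a factor of an element of $D$, hence it lies in $H$.

Let $\delta\ne\Delta$ be the simple element which defines $H$, and let $(t_1,\dots,t_m)$ be a funnel which occurs in $\xi$ after position $i$.
The coatom $t_1$ divides $\delta$, hence $t_1=\delta$.
If $t_p=\delta$ and $p<m$, then $\delta\le_Rt_pt_{p+1}$, since $\delta H=H\delta$.
As $(t_p,t_{p+1})$ is right normal, we get $\delta\le_Rt_{p+1}$, hence $t_{p+1}=\delta$.
So $\delta=t_m$ is an atom.
Then $\delta$ is the only proper simple element in $H$, and $\xi$ is eventually constant, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm6_2}]
There are countably many eventually constant sequences, hence, by Theorem \ref{thm4_1}\,(1), $\xi$ is almost surely not one of them.
We argue by induction on $i$.
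Assume that $\tau_1(\bar Z_k),\dots,\tau_{i-1}(\bar Z_k)$ are eventually constant, and let $c$ be the product of their limits.
We have $c\in P$ by \eqref{eq6_1}.
The set $\{d\in H_i\mid cd\in P\}$ is finite by Lemma \ref{lem6_4} and it is closed under $\vee$, so it has a greatest element $d$.
By \eqref{eq6_1}, for all large $k$ we have $cd\le\bar Z_k$, and $cda\not\le\bar Z_k$ for every atom $a\in H_i$.
So $\tau_i(\bar Z_k)=d$ for all large $k$.

For each $c\in P$ there is an atom $a$ with $ca\in P$, and this atom belongs to infinitely many $H_i$.
Therefore infinitely many of the limits are non-trivial.
\end{proof}

%%%%%%%%%%

\end{document}
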